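\documentclass{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{fct}[thm]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Maximum empty rectangles and their number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the largest possible number of empty axis-parallel rectangles of maximum area amidst \(n\) points is of order \(n\log n\). This closes the gap left by Dumitrescu and Jiang, and improves the known bounds on both sides. The upper bound comes from averaging a linear bound for the rectangles through a marked location, and the lower bound comes from the units of a real quadratic field. In every dimension \(d\geq3\) we also obtain a power saving over the bound \(O(n^{d})\) for the number of empty boxes of maximum volume.
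\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Finding the largest axis-parallel rectangle that avoids \(n\) given points is a classical problem of computational geometry \cite{NLH, AS, Chan}. In the theory of uniform distribution, the area of this rectangle is known as the dispersion of the points. This paper concerns the corresponding extremal question: how many rectangles can be tied for the largest area? We determine the order of magnitude of the answer, and we improve the known estimates in higher dimensions.

\subsection{Maximal and maximum boxes}

By a {\bf box} in \(\mathbb{R}^{d}\) we mean a product of \(d\) nonempty bounded open intervals, and a box in the plane is a {\bf rectangle}. Let \(S\) be a finite subset of \(U=[0,1]^{d}\). A box \(B\subset U\) is {\bf empty} if \(B\cap S=\emptyset\). An empty box is {\bf maximal} if it lies in no other empty box, and it is {\bf maximum} if no empty box has larger volume. Put
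\[m_{d}(n)\coloneqq\max_{|S|\leq n}\,\#\{\text{maximum empty boxes amidst }S\}.\]
By rescaling the axes, any closed axis-parallel box can be used in place of \(U\).

\smallskip

The number of maximal empty boxes is \(\Theta(n^{d})\) in the worst case. This is due to Naamad, Lee and Hsu \cite{NLH} in the plane; see Kaplan, Rubin, Sharir and Verbin \cite{KRSV} for general \(d\). In the plane, the resulting bound \(m_{2}(n)=O(n^{2})\) stood from 1984 until Dumitrescu and Jiang \cite{DJ} proved that
\[m_{2}(n)=O\big(n\log n\cdot2^{\alpha(n)}\big),\]
where \(\alpha\) is the inverse Ackermann function. To our knowledge no superlinear lower bound has been given. For \(d\geq3\), they showed that \(m_{d}(n)\) is \(\Omega(n^{\lfloor d/2\rfloor})\) and \(O(n^{d})\).

\subsection{The planar problem}

Write \(\varphi=(1+\sqrt{5})/2\).

\begin{mainthm}\label{thm:A}
We have \(m_{2}(n)=\Theta(n\log n)\). More precisely,
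\[(1-o(1))\,n\log_{\varphi}n\ \leq\ m_{2}(n)\ \leq\ 66\,(n+1)\big(1+\log_{2}(n+1)\big).\]
\end{mainthm}

The logarithm is accounted for entirely by the range of possible shapes. Recall that the {\bf aspect ratio} of a rectangle is the ratio of its longer side to its shorter side.

\begin{cor}\label{cor:aspect}
For all large \(n\), uniformly in \(2\leq\rho\leq n\), the largest possible number of maximum empty rectangles that have aspect ratio at most \(\rho\), amidst at most \(n\) points in the unit square, is \(\Theta(n\log\rho)\).
\end{cor}

\subsection{Higher dimensions}

For \(d\geq3\) we do not determine the order of \(m_{d}(n)\). We do show that its exponent is smaller than the exponent for maximal boxes, and that it is superlinear already when \(d=3\).

\begin{mainthm}\label{thm:B}
For every fixed \(d\geq3\),
\[m_{d}(n)=O\big(n^{\beta_{d}}(\log n)^{d-1}\big),\qquad\text{where }\ \beta_{d}\coloneqq\min\Big\{d-\frac{1}{3},\ \frac{26}{27}\,d\Big\}.\]
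Moreover, \(m_{3}(n)=\Omega\big(n(\log n)^{2}\big)\).
\end{mainthm}

\begin{que}
Is \(m_{3}(n)=n^{1+o(1)}\)?
\end{que}

\subsection{The method and related work}

We mark a location in \(U\), fix a shape up to bounded factors, and count the maximum boxes of this shape that contain the location. All of them have the same volume, so integrating over the location recovers their total number. This reduces both upper bounds to a local problem, at the cost of \(d-1\) logarithms (Section~\ref{sct:average}).

\smallskip

The local problem is treated with tools from the algorithmic literature, and we prove the versions that we need. The Monge property of areas of rectangles is used in \cite{AS, DJ}. Rectangles through a given point were classified by their supporting quadrants by Kaplan, Mozes, Nussbaum and Sharir \cite{KMNS}. Lemma~\ref{lem:band} is a variant of the linear bound of Gawrychowski, Mozes and Weimann \cite{GMW} for envelopes of partial Monge matrices. The partition in Lemma~\ref{lem:partition} is of the kind introduced by Overmars and Yap \cite{OY}, which Chan \cite{Chan} applied to compute a largest empty box.

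\smallskip

The lower bounds use the lattices of totally real number fields. Empty rectangles in Fibonacci lattices and in general planar lattices have been analyzed in connection with dispersion \cite{BH, KW, LW}. We use only the periodicity of our lattices under diagonal maps, and no areas need to be computed.

\section{General preliminaries}\label{sct:prelim}

Throughout, \(d\geq2\), implied constants may depend on \(d\), and \([r]=\{1,\dotsc,r\}\).

A {\bf pinning set} is a finite set \(P\subset\mathbb{R}^{d}\setminus\{0\}\) that meets each of the \(2d\) coordinate half-axes. Let \(I=[d]\times\{-,+\}\), and call its elements {\bf facets}. The boxes containing the origin, and their volumes, are
\[B(z)=\prod_{i=1}^{d}(-z_{i-},z_{i+}),\qquad V(z)=\prod_{i=1}^{d}(z_{i-}+z_{i+}),\qquad z\in(0,\infty)^{I}.\]
For each \(p\in P\) fix signs \(\sigma_{i}\) with \(\sigma_{i}p_{i}\geq0\), and set
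\[I_{p}\coloneqq\{(i,\sigma_{i}):i\in[d]\},\qquad p_{(i,\sigma_{i})}\coloneqq|p_{i}|.\]
Then
\begin{equation}\label{eq:inside}
p\in B(z)\iff z_{f}>p_{f}\text{ for all }f\in I_{p}.
\end{equation}
Let \(\Omega\coloneqq\{z:B(z)\cap P=\emptyset\}\), which is a nonempty bounded set. We say that \(p\) {\bf supports} \(z\in\Omega\) at the facet \(f\) if
\begin{equation}\label{eq:support}
f\in I_{p},\qquad z_{f}=p_{f},\qquad z_{g}>p_{g}\text{ for all }g\in I_{p}\setminus\{f\}.
\end{equation}
By \eqref{eq:inside}, a coordinate \(z_{f}\) can be increased within \(\Omega\) until \(z\) is supported at \(f\), and increasing other coordinates preserves this support. Only finitely many \(z\) are supported at all facets. Hence \(V\) attains its maximum on \(\Omega\), and every maximizer is supported at every facet.

\begin{defn}
Let \(\ell_{d}(k)\) be the largest number of maximizers of \(V\) on \(\Omega\), over all pinning sets \(P\) with \(|P|=k\).
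\end{defn}

A function \(F\) on \([a]\times[b]\) is {\bf strictly supermodular} if
\[F(i,j)+F(i',j')>F(i,j')+F(i',j)\quad\text{whenever }i<i'\text{ and }j<j'.\]
The identity \((x+y)(x'+y')-(x+y')(x'+y)=(x'-x)(y-y')\) gives our only example.

\begin{fct}\label{fct:monge}
If one of the positive sequences \((x_{i})\), \((y_{j})\) is strictly increasing and the other is strictly decreasing, then \(\log(x_{i}+y_{j})\) is strictly supermodular.
\end{fct}

A subset of \([a]\times[b]\) is {\bf monotone} if one can choose a direction, up or down, for each of the two coordinates so that the set is closed under moving either coordinate in its chosen direction. There are four types of monotone sets, and each type is closed under intersections.

\section{Averaging over a marked location}\label{sct:average}

Let \(S\subset U\) with \(|S|\leq n\), and let \(A\) be the volume of a maximum empty box. If \(U\) is cut into \(n+1\) equal slabs, then the interior of one of them is empty. Thus
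\begin{equation}\label{eq:A}
A\geq1/(n+1).
\end{equation}
For \(w\in(0,\infty)^{d-1}\), let \(\mathcal{M}_{w}\) be the set of maximum empty boxes whose \(i\)-th side has length in \([w_{i},2w_{i})\) for every \(i<d\). Put
\[\theta\coloneqq\max_{2d\leq k\leq n+2d}\ell_{d}(k)/k.\]

\begin{prop}\label{prop:average}
For every \(w\) we have \(|\mathcal{M}_{w}|\leq(2^{2d-1}+2d)\,\theta\,(n+1)\). Consequently,
\[m_{d}(n)\leq(2^{2d-1}+2d)\,\theta\,(n+1)\big(1+\log_{2}(n+1)\big)^{d-1}.\]
\end{prop}

\begin{proof}
The last side of a box in \(\mathcal{M}_{w}\) has length at most \(h\coloneqq A/(w_{1}\dotsm w_{d-1})\). Therefore every box of \(\mathcal{M}_{w}\) that contains a point \(x\) lies in \(x+W\), where
\[W\coloneqq\prod_{i<d}[-2w_{i},2w_{i}]\times[-h,h],\qquad\operatorname{vol}(W)=2^{2d-1}A.\]
Let \(x\notin S\) be an interior point of \(U\), and put \(U_{x}\coloneqq U\cap(x+W)\). Let \(P_{x}\) consist of \(S\cap U_{x}\) and the \(2d\) points at which the coordinate half-axes from \(x\) meet \(\partial U_{x}\). With \(x\) as the origin, \(P_{x}\) is a pinning set.

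A box that contains \(x\) and avoids \(P_{x}\) lies in \(U_{x}\). It is therefore empty, and its volume is at most \(A\). A box of \(\mathcal{M}_{w}\) that contains \(x\) avoids \(P_{x}\) and has volume \(A\), so it is a maximizer for \(P_{x}\). Hence
\[\sum\nolimits_{B\in\mathcal{M}_{w}}\mathbf{1}_{B}(x)\leq\theta\,|P_{x}|\leq\theta\,\big(|S\cap(x+W)|+2d\big).\]
Integrating over \(x\in U\) gives
\[A\,|\mathcal{M}_{w}|\leq\theta\,\big(2^{2d-1}An+2d\big),\]
and the first assertion follows from \eqref{eq:A}.

Every side of a maximum box has length in \([A,1]\). By \eqref{eq:A}, this interval is covered by at most \(1+\log_{2}(n+1)\) intervals \([2^{j}A,2^{j+1}A)\), which gives the second assertion.
\end{proof}

\section{Maxima of supermodular functions}

\subsection{Two variables}

\begin{lem}\label{lem:band}
Let \(F\) be strictly supermodular on \([a]\times[b]\), and let \(D\) be an intersection of monotone sets. Then \(F|_{D}\) has at most \(2(a+b)\) maximizers.
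\end{lem}

\begin{proof}
We call \(i\) the row and \(j\) the column of \((i,j)\). Reverse the order of the columns, so that
\[F(i,j')+F(i',j)>F(i,j)+F(i',j')\quad\text{whenever }i<i'\text{ and }j<j'.\]
Write \(D=D_{1}\cap D_{2}\cap D_{3}\cap D_{4}\), with one monotone set of each type. Here \(D_{3}\) is closed under increasing either coordinate, \(D_{4}\) is closed under decreasing either coordinate, and
\[E\coloneqq D_{1}\cap D_{2}=\{(i,j):u_{i}\leq j\leq v_{i}\}\]
for some nondecreasing sequences \(u_{i}\geq1\) and \(v_{i}\leq b\).

Let \(M\) be the set of maximizers. If \((i,j),(i',j')\in D\) with \(i<i'\) and \(j<j'\), then \((i,j')\) and \((i',j)\) lie in \(D_{3}\cap D_{4}\). The inequality for \(F\) therefore gives
\begin{equation}\label{eq:exchange}
(i,j),(i',j')\in M,\ \ i<i',\ \ j<j'\quad\Longrightarrow\quad(i,j')\notin E\ \text{ or }\ (i',j)\notin E.
\end{equation}

Delete the rows with \(u_{i}>v_{i}\), and divide the others into consecutive groups \(R_{1},\dotsc,R_{s}\) as follows. Let \(i_{h}\) be the first row not yet used, put \(c_{h}\coloneqq v_{i_{h}}\), and let \(R_{h}\) consist of the rows \(i\geq i_{h}\) with \(u_{i}\leq c_{h}\). With \(c_{0}=0\) and \(c_{s+1}=b\), we have
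\[c_{h-1}<u_{i}\leq c_{h}\leq v_{i}\leq c_{h+1}\quad\text{for all }i\in R_{h}.\]
Thus \(M\) is the union of the sets
\[M_{h}^{-}\coloneqq M\cap\big(R_{h}\times(c_{h-1},c_{h}]\big)\quad\text{and}\quad M_{h}^{+}\coloneqq M\cap\big(R_{h}\times(c_{h},c_{h+1}]\big).\]

Let \(i<i'\) and \(j<j'\). If \((i,j)\), \((i',j)\) and \((i',j')\) all lay in \(M_{h}^{-}\), then \(u_{i}\leq j<j'\leq c_{h}\leq v_{i}\) would give \((i,j')\in E\), contrary to \eqref{eq:exchange}. So each element of \(M_{h}^{-}\) is first in its column or last in its row, within \(M_{h}^{-}\). Different sets \(M_{h}^{-}\) share no rows and no columns, and hence \(\sum_{h}|M_{h}^{-}|\leq a+b\).

Likewise, if \((i,j)\), \((i,j')\) and \((i',j')\) all lay in \(M_{h}^{+}\), then \(u_{i'}\leq c_{h}<j<j'\leq v_{i'}\) would give \((i',j)\in E\), contrary to \eqref{eq:exchange}. So each element of \(M_{h}^{+}\) is first in its row or last in its column, and \(\sum_{h}|M_{h}^{+}|\leq a+b\).
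\end{proof}

\subsection{Several variables}

The next lemma is needed only for Theorem~\ref{thm:B}.

\begin{lem}\label{lem:many}
Let \(H\) be a loopless multigraph on \([q]\) that has a matching of size \(v\geq1\). Let \(r_{1},\dotsc,r_{q}\leq r\), and let
\[F(s)=\sum\nolimits_{a\in[q]}F_{a}(s_{a})+\sum\nolimits_{e=ab\in H}F_{e}(s_{a},s_{b}),\qquad s\in[r_{1}]\times\dotsm\times[r_{q}],\]
where each \(F_{e}\) is strictly supermodular. Let \(D\) be defined by at most \(K\) constraints of the form \((s_{a},s_{b})\in E\), with \(a\neq b\) and \(E\) monotone. Then the number of maximizers of \(F|_{D}\) is
\[O_{q,K}\big(r^{\,q-\max\{1,\,v/3\}}\big).\]
\end{lem}

\begin{proof}
Choose an edge \(ab\) of \(H\), and fix all the variables other than \(s_{a},s_{b}\). A constraint involving a fixed variable can only exclude some values of \(s_{a}\) or of \(s_{b}\), and we delete those values. Lemma~\ref{lem:band} then leaves at most \(4r\) maximizers. This gives the bound \(4r^{q-1}\).

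For the other bound, put \(t=\lceil r^{2/3}\rceil\) and \(L=\lceil r^{1/3}\rceil\). Cut each \([r_{a}]\) into at most \(t\) intervals of length at most \(L\), and call a product of \(q\) such intervals a {\bf block}. A constraint is {\bf undecided} on a block if it holds at some points of the block and fails at others.

Consider a constraint \((s_{a},s_{b})\in E\), where for instance \(E\) is closed under decreasing either coordinate. If the product of the \(i\)-th and \(j\)-th intervals is not contained in \(E\), then the product of the \((i+h)\)-th and \((j+h)\)-th intervals is disjoint from \(E\) for all \(h\geq1\). Hence the constraint is undecided for at most one pair of intervals on each diagonal, and so for at most \(2t\) pairs. The other three types are symmetric.

For each block, form the graph of the pairs \(ab\) that carry an undecided constraint, and choose a maximal matching in it. The edges of a matching involve disjoint variables, so the number of blocks whose matching has size \(u\) is \(O_{q,K}(t^{q-u})\).

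In such a block, fix the \(2u\) matched variables. By maximality, every undecided constraint involves a fixed variable. The resulting slice of \(D\) in the block is therefore a product set, and it is closed under the coordinatewise maximum \(\vee\) and minimum \(\wedge\). For \(s,s'\) in the slice,
\[F(s\vee s')+F(s\wedge s')\geq F(s)+F(s'),\]
and the inequality is strict if \((s_{a}-s'_{a})(s_{b}-s'_{b})<0\) for some edge \(ab\) of \(H\). Thus the maximizers in the slice project onto each edge of \(H\) as a chain in the product order, and such a chain has at most \(2L\) elements.

At least \(v-2u\) edges of the given matching of \(H\) avoid the fixed variables. The block therefore contains \(O_{q}(L^{q-v+2u})\) maximizers. Summing over the blocks, the total is at most a constant times
\[\sum\nolimits_{0\leq u\leq q/2}t^{q-u}L^{q-v+2u}=O_{q}\big(r^{q-v/3}\big).\qedhere\]
\end{proof}

\section{The upper bound in the plane}

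\begin{prop}\label{prop:planar}
We have \(\ell_{2}(k)\leq11k/2\).
\end{prop}

\begin{proof}
Let \(P\) be a pinning set of size \(k\). A {\bf quadrant} is a pair \(\{f,g\}\) of facets belonging to different axes. Let \(P_{fg}\) be the set of \(p\in P\) with \(I_{p}=\{f,g\}\), and put \(k_{fg}=|P_{fg}|\). These four numbers add up to \(k\). Define the nonincreasing functions
\[\tau_{fg}(x)\coloneqq\min\{p_{f}:p\in P_{fg},\ p_{g}<x\},\]
with \(\min\emptyset=\infty\). Each \(\tau_{fg}\) takes at most \(k_{fg}\) finite values.

If \(z\in\Omega\) is supported at \(f\) by a point of \(P_{fg}\), then \(z_{f}=\tau_{fg}(z_{g})\), by \eqref{eq:inside} and \eqref{eq:support}. So for every maximizer \(z\) there is a map \(\pi:I\to I\), sending each facet to a facet of the other axis, such that
\begin{equation}\label{eq:pattern}
z_{f}=\tau_{f\pi(f)}\big(z_{\pi(f)}\big)\quad\text{for all }f\in I.
\end{equation}
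There are sixteen such maps, and we count the maximizers for each of them.

Suppose that \(\pi\) has only one cycle, and let \(f\) lie on it. Every orbit of \(\pi\) reaches \(f\), so \(z_{f}\) determines \(z\) through \eqref{eq:pattern}. There are thus at most \(k_{f\pi(f)}\) solutions. For twelve maps the only cycle is a quadrant, three maps for each quadrant, and these contribute at most \(3k\) together. For two maps the cycle has length four. There we may choose \(f\) with \(k_{f\pi(f)}\leq k/4\), and these contribute at most \(k/2\) together.

Each of the two remaining maps has as its cycles two opposite quadrants \(\{f,g\}\) and \(\{f',g'\}\), where \(f,f'\) are the facets of the first axis. In \eqref{eq:pattern}, each of \(z_{f},z_{g}\) is a nonincreasing function of the other. So the solutions \((z_{f},z_{g})\) of these two equations can be listed as \((x_{i},y_{i})\), \(i\in[a]\), with \(x_{i}\) strictly increasing, \(y_{i}\) strictly decreasing, and \(a\leq k_{fg}\). Similarly, list the solutions \((z_{f'},z_{g'})\) as \((x'_{j},y'_{j})\), \(j\in[b]\), with \(x'_{j}\) strictly decreasing, \(y'_{j}\) strictly increasing, and \(b\leq k_{f'g'}\). By Fact~\ref{fct:monge},
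\[\log V=\log(x_{i}+x'_{j})+\log(y_{i}+y'_{j})\]
is strictly supermodular on \([a]\times[b]\).

All of these rectangles avoid \(P_{fg}\) and \(P_{f'g'}\), by the definition of \(\tau\). By \eqref{eq:inside}, those that avoid \(P_{fg'}\) form a monotone subset of \([a]\times[b]\), and so do those that avoid \(P_{f'g}\). Lemma~\ref{lem:band} bounds the number of maximizers by \(2(k_{fg}+k_{f'g'})\). The two remaining maps thus contribute at most \(2k\) together, and the total is at most \(3k+k/2+2k\).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:A} and Corollary~\ref{cor:aspect}]
Apply Proposition~\ref{prop:average} with \(d=2\) and \(\theta\leq11/2\). This gives \(|\mathcal{M}_{w}|\leq66(n+1)\) for every \(w\), and the upper bound in Theorem~\ref{thm:A}.

A rectangle of area \(A\) and aspect ratio at most \(\rho\) has width in \([\sqrt{A/\rho},\sqrt{A\rho}]\). This interval is covered by at most \(1+\log_{2}\rho\) intervals \([w,2w)\), which gives the upper bound in Corollary~\ref{cor:aspect}.
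\end{proof}

\section{Periodic configurations and the lower bounds}

Let \(\mathbb{K}\) be a totally real number field of degree \(d\), with embeddings \(\sigma_{1},\dotsc,\sigma_{d}\) and ring of integers \(\mathcal{O}\). Then
\[\Lambda\coloneqq\{(\sigma_{1}(\xi),\dotsc,\sigma_{d}(\xi)):\xi\in\mathcal{O}\}\]
is a lattice in \(\mathbb{R}^{d}\). A unit \(\varepsilon\in\mathcal{O}^{\times}\) acts on \(\mathbb{R}^{d}\) by multiplying the \(i\)-th coordinate by \(\sigma_{i}(\varepsilon)\). This action preserves \(\Lambda\), preserves volume, and takes boxes to boxes.

\begin{fct}[Dirichlet's unit theorem]\label{fct:dirichlet}
The homomorphism \(\varepsilon\mapsto(\log|\sigma_{i}(\varepsilon)|)_{i\in[d]}\) on \(\mathcal{O}^{\times}\) has kernel \(\{\pm1\}\), and its image is a lattice in the hyperplane \(x_{1}+\dotsb+x_{d}=0\).
\end{fct}

The {\bf regulator} \(R\) of \(\mathbb{K}\) is the covolume of this image in the coordinates \(x_{1},\dotsc,x_{d-1}\).

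\begin{lem}\label{lem:attained}
Among all boxes in \(\mathbb{R}^{d}\) that avoid \(\Lambda\), there is one of largest volume.
\end{lem}

\begin{proof}
By Fact~\ref{fct:dirichlet} there is a constant \(C\) such that every box is taken by some unit to a box whose side lengths are within a factor \(C\) of each other. A translation from \(\Lambda\) then moves its center into a fixed compact set. Both operations preserve volume and the property of avoiding \(\Lambda\).

Every sufficiently large cube meets \(\Lambda\), so the normalized boxes that avoid \(\Lambda\) have bounded sides. The supremum of the volumes is therefore finite, and it is clearly positive. A maximizing sequence of normalized boxes has a subsequence whose vertices converge. The limit box has volume equal to the supremum. It avoids \(\Lambda\), because it is open, so each of its points lies in all but finitely many boxes of the subsequence.
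\end{proof}

\begin{prop}\label{prop:lower}
As \(n\to\infty\),
\[m_{d}(n)\geq(1-o(1))\,\frac{n(\log n)^{d-1}}{(d-1)!\,R}.\]
\end{prop}

\begin{proof}
Let \(B_{0}\) be a box as in Lemma~\ref{lem:attained}. Choose \(L\) so that \(S\coloneqq\Lambda\cap[0,L]^{d}\) satisfies \((1-o(1))n\leq|S|\leq n\). In particular \(d\log L=\log n+O(1)\). A box in \([0,L]^{d}\) that avoids \(S\) also avoids \(\Lambda\), so its volume is at most that of \(B_{0}\). Consequently, every box
\[\varepsilon B_{0}+\lambda,\qquad\varepsilon\in\mathcal{O}^{\times},\ \lambda\in\Lambda,\]
that lies in \([0,L]^{d}\) is a maximum empty box amidst \(S\).

Put \(T=\log L-\log\log L\). Consider the units with \(\log|\sigma_{i}(\varepsilon)|\leq T\) for all \(i\), taking one from each pair \(\pm\varepsilon\). By Fact~\ref{fct:dirichlet}, their boxes \(\varepsilon B_{0}\) have pairwise distinct vectors of side lengths. The simplex
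\[\{x:x_{1}+\dotsb+x_{d}=0,\ x_{i}\leq T\text{ for all }i\}\]
has volume \((dT)^{d-1}/(d-1)!\) in the coordinates \(x_{1},\dotsc,x_{d-1}\). The number of our units is therefore
\[(1+o(1))\,\frac{(\log n)^{d-1}}{(d-1)!\,R}.\]

For each of these units, all sides of \(\varepsilon B_{0}\) are \(O(L/\log L)\). The translations that place \(\varepsilon B_{0}\) in \([0,L]^{d}\) thus fill a closed box with sides \((1-o(1))L\). This box contains \((1-o(1))n\) points of \(\Lambda\), uniformly in \(\varepsilon\). Different pairs \((\varepsilon,\lambda)\) give different boxes, and the proposition follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:A} and~\ref{thm:B} and Corollary~\ref{cor:aspect}]
For Theorem~\ref{thm:A}, apply Proposition~\ref{prop:lower} to \(\mathbb{Q}(\sqrt{5})\), whose regulator is \(\log\varphi\). For Theorem~\ref{thm:B}, apply it to the totally real cubic field \(\mathbb{Q}(\cos(2\pi/7))\).

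For Corollary~\ref{cor:aspect}, take \(\mathbb{Q}(\sqrt{5})\) and rescale the two axes so that \(B_{0}\) is a unit square. The rescaled lattice is still invariant under the units, and we choose \(L\) and \(S\) for it as before. The image of \(B_{0}\) under the unit \(\varphi^{j}\) has aspect ratio \(\varphi^{2|j|}\). There are \(\Omega(\log\rho)\) integers \(j\) with \(\varphi^{2|j|}\leq\sqrt{\rho}\). For each of them the sides of the image are at most \(n^{1/4}=o(L)\), so \((1-o(1))n\) of its lattice translates lie in \([0,L]^{2}\). Dilating by \(1/L\) completes the proof.
\end{proof}

\section{The upper bound in higher dimensions}

By Proposition~\ref{prop:average}, the upper bound in Theorem~\ref{thm:B} is a consequence of the following local estimate.

\begin{prop}\label{prop:high}
We have \(\ell_{d}(k)=O(k^{\beta_{d}})\).
\end{prop}

Fix a pinning set \(P\) of size \(k\), and put \(r\coloneqq\lfloor k^{1/3}\rfloor+1\), so that \(k<r^{3}\).

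\subsection{A partition of the space of boxes}

A {\bf cell} is a product \(Q=\prod_{f\in I}Q_{f}\) of intervals of the form \((u,v]\) or \((u,\infty)\), with \(u\geq0\). We say that \(p\in P\) {\bf cuts} \(Q\) at \(f\) if \(f\in I_{p}\) and \(p_{f}\) is an interior point of \(Q_{f}\). Let \(J_{Q}(p)\) be the set of facets at which \(p\) cuts \(Q\). For \(f\in I_{p}\setminus J_{Q}(p)\), the inequality \(z_{f}>p_{f}\) holds either everywhere or nowhere on \(Q\).

\begin{lem}\label{lem:partition}
There is a partition of \((0,\infty)^{I}\) into \(O(r^{2d})\) cells such that, for every cell \(Q\) and every \(J\subseteq I\),
\[\#\{p\in P:J_{Q}(p)=J\}\leq k\,r^{-|J|}.\]
In particular, this number is zero when \(|J|\geq3\), and it is less than \(r\) when \(|J|=2\).
\end{lem}

\begin{proof}
We choose the intervals one facet at a time. Suppose that intervals have been chosen for the facets in \(I'\subsetneq I\). For \(J\subseteq I'\), let \(P_{J}\) be the set of points that cut at exactly the facets \(J\) among \(I'\), and assume that \(|P_{J}|\leq kr^{-|J|}\). This holds initially, when \(I'=\emptyset\).

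Let \(f\) be the next facet. For each \(J\subseteq I'\), sort the numbers \(p_{f}\) with \(p\in P_{J}\) and \(f\in I_{p}\), keeping multiplicities, and mark every \((\lfloor|P_{J}|/r\rfloor+1)\)-th one. Fewer than \(r\) numbers are marked for each \(J\). All the marks together divide \((0,\infty)\) into \(O(r)\) intervals, and these are the choices for \(Q_{f}\).

For each choice, at most \(|P_{J}|/r\) points of \(P_{J}\) cut at \(f\). The assumption therefore persists for \(I'\cup\{f\}\), and after \(2d\) steps we obtain the partition.
\end{proof}

\subsection{Counting within a cell}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Put \(\kappa=\min\{d-1,\,8d/9\}\), so that \((2d+\kappa)/3=\beta_{d}\). It suffices to show that each cell \(Q\) of Lemma~\ref{lem:partition} contains \(O(r^{\kappa})\) maximizers.

Call \(p\in P\) {\bf relevant} if \(z_{f}>p_{f}\) holds throughout \(Q\) for all \(f\in I_{p}\setminus J_{Q}(p)\). By \eqref{eq:inside}, for \(z\in Q\) we have
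\begin{equation}\label{eq:feasible}
z\in\Omega\iff\text{no relevant }p\text{ satisfies }z_{f}>p_{f}\text{ for all }f\in J_{Q}(p).
\end{equation}
Let \(c_{f}\) be the least among \(\sup Q_{f}\) and the numbers \(p_{f}\), where \(p\) is relevant and \(J_{Q}(p)=\{f\}\). For facets \(f,g\) of different axes, put
\[\tau_{fg}(x)\coloneqq\min\{p_{f}:p\text{ relevant},\ J_{Q}(p)=\{f,g\},\ p_{g}<x\}.\]
This function is nonincreasing and takes at most \(r\) finite values.

Let \(z\in Q\) be a maximizer and let \(f\in I\). By \eqref{eq:feasible} we have \(z_{f}\leq c_{f}\). Suppose that \(z_{f}<c_{f}\), and let \(p\) support \(z\) at \(f\). Then \(p_{f}=z_{f}\) is interior to \(Q_{f}\), so \(p\) cuts \(Q\) at \(f\), and \(p\) is relevant by \eqref{eq:support}. Since \(p_{f}<c_{f}\) and \(|J_{Q}(p)|\leq2\), we must have \(J_{Q}(p)=\{f,g\}\) for a facet \(g\) of another axis. Hence, for every \(f\),
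\begin{equation}\label{eq:pattern2}
z_{f}=c_{f}\qquad\text{or}\qquad z_{f}=\tau_{fg}(z_{g})\ \text{ for a facet }g\text{ of another axis}.
\end{equation}
There are \(O(1)\) ways to select one of these equations for each \(f\). Fix a selection, and let \(Z\subseteq Q\) be its set of solutions.

Draw an arrow from \(f\) to \(g\) whenever the equation \(z_{f}=\tau_{fg}(z_{g})\) is selected. Then \(Z\) is a product over the connected components of this graph. A component without a directed cycle is a tree whose root has a prescribed value, so it has at most one solution. In a component with a directed cycle, the value at one facet of the cycle determines all the others, so there are at most \(r\) solutions.

Call a component a {\bf couple} if it consists of two facets pointing to each other. The two values of a couple are strictly decreasing functions of each other. Let \(q\) be the number of couples, and let \(q'\) be the number of other components with a directed cycle. Counting facets,
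\begin{equation}\label{eq:facets}
2q+3q'\leq2d.
\end{equation}
Fix the values at all facets outside the couples. This can be done in at most \(r^{q'}\) ways.

Define a multigraph \(H\) on the couples, with one edge for each axis whose two facets both lie in couples. It has no loops, and its degrees are at most two. Only \(2d-2q\) facets lie outside the couples, so \(H\) has at least \(2q-d\) edges. Each edge meets at most two others, and hence a largest matching of \(H\) has size
\begin{equation}\label{eq:matching}
v\geq(2q-d)/3.
\end{equation}

Orient each path and each cycle of \(H\) consistently. Then number the solutions of the \(a\)-th couple by \(s_{a}\in[r_{a}]\), where \(r_{a}\leq r\), in such a way that the facet of its outgoing edge increases and the facet of its incoming edge decreases, whenever these edges exist. Number the solutions of an isolated couple in either monotone order. By Fact~\ref{fct:monge}, the function \(\log V\) now has the form required in Lemma~\ref{lem:many}.

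Next, group the conditions in \eqref{eq:feasible} according to the set \(J=J_{Q}(p)\), which has at most two elements. If \(J\) meets two couples \(a\) and \(b\), then its conditions confine \((s_{a},s_{b})\) to a monotone set. If \(J\) meets one couple, they exclude some values of one variable, which we delete. If \(J\) meets no couple, they hold always or never. Lemma~\ref{lem:many} therefore applies whenever \(v\geq1\). The number of maximizers in \(Z\) is thus at most \(r^{q+q'}\) in all cases, and it is
\[O\big(r^{\,q+q'-\max\{1,\,v/3\}}\big)\quad\text{when }v\geq1.\]

If \(q+q'\geq d\), then \eqref{eq:facets} forces \(q=d\) and \(q'=0\), and then \(v\geq1\) by \eqref{eq:matching}. So the exponent is always at most \(d-1\). By \eqref{eq:facets} and \eqref{eq:matching}, it is also at most
\[q+q'-\frac{v}{3}\leq q+\frac{2d-2q}{3}-\frac{2q-d}{9}=\frac{7d+q}{9}\leq\frac{8d}{9}.\]
Hence \(Z\) contains \(O(r^{\kappa})\) maximizers, and so does \(Q\).
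\end{proof}

\end{document}
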